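\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\EV}{\mathrm{Evol}}
\newcommand{\evol}{\mathrm{evol}}
\newcommand{\RT}{\mathrm{R}}
\newcommand{\LT}{\mathrm{L}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ww}{\mathsf{w}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of Weak Regularity for\\ Asymptotic Estimate Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Hanusch's theorem that a weakly $C^\infty$-regular Lie group with sequentially complete asymptotic estimate Lie algebra is weakly $C^k$-regular for every $k$. One linear equation in the Lie algebra is solved by a power series. The integral that gives the variation of the corresponding evolution then turns out to have an explicit primitive. This replaces the solution theory of the Lax equation in the original proof, and yields existence and differentiability of the evolution map at once. The argument also shows that sequential completeness can be dropped for $k\neq 0$, and that for $k=0$ it can be replaced by the necessary condition of integral completeness.
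\end{abstract}

\tableofcontents

\section{Introduction}
We reprove the regularity theorem of \cite{LAX}. For a class of infinite-dimensional Lie groups, this theorem states that all continuous curves in the Lie algebra can be integrated to the group as soon as all smooth ones can. Our proof needs only elementary calculus in locally convex spaces and the rules for the logarithmic derivative.

To state the theorem, let $G$ be a Lie group modeled on a Hausdorff locally convex space \cite{MIL,HG}, with identity $e$ and Lie algebra $\mg$. We write $\LT_g$, $\RT_g$ for the translations by $g\in G$, and $\Ad$ for the adjoint action. A $C^1$-curve $\mu$ in $G$ has the \emph{right logarithmic derivative} $\delta(\mu):=\dd_\mu\RT_{\mu^{-1}}(\dot\mu)$. The \emph{evolution map} is
\[
 \evol\colon \mathfrak{D}:=\delta\big(C^1([0,1],G)\big)\to G,\qquad \delta(\mu)\mapsto \mu(1)\cdot\mu(0)^{-1}.
\]
For $k\in\NN\cup\{\lip,\infty\}$, where $0\in\NN$ and $\lip$ stands for Lipschitz curves, let $\evol_k$ be its restriction to $\mathfrak{D}\cap C^k([0,1],\mg)$. We use the terminology of \cite{LAX}:
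\begin{itemize}
\item $G$ is \emph{$C^k$-semiregular} if $\evol_k$ is defined on all of $C^k([0,1],\mg)$.
\item $G$ is \emph{weakly $C^k$-regular} if, in addition, $\evol_k$ is differentiable. This means that the curve $t\mapsto\evol_k(\psi+t\phi)$ is differentiable at $t=0$ for all $\phi,\psi\in C^k([0,1],\mg)$.\footnote{Definition 1 in \cite{LAX} is an equivalent version, in which differentiability is replaced by Mackey completeness of $\mg$ (integral completeness for $k=0$). Sequential completeness implies both properties, so our proof of Theorem \ref{main} covers either version.}
\item $G$ is \emph{$C^k$-regular} if it is $C^k$-semiregular with $\evol_k$ smooth.
\item $\mg$ is \emph{asymptotic estimate} if every continuous seminorm $\vv$ on $\mg$ is dominated by a continuous seminorm $\ww$ such that, with $\ad_X:=[X,\cdot]$,
\begin{equation}\label{AE}
 \vv\big(\ad_{X_1}\cdots\ad_{X_n}(Y)\big)\leq \ww(X_1)\cdots\ww(X_n)\cdot\ww(Y)\qquad\forall\: n\geq 1,\ X_1,\dots,X_n,Y\in\mg.
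\end{equation}
\end{itemize}
The following is known about these notions (see \cite{KHN,GN} for general accounts):
\begin{itemize}
\item Completeness of the modeling space does not imply semiregularity \cite{HS}.
\item By \cite{MDM}, semiregularity implies a sequential continuity property of the evolution map, called Mackey continuity. Differentiability of $\evol_k$ is thereby reduced to a completeness property of $\mg$.
\item In \cite{AEH}, which builds on \cite{RGM}, it is shown that a $C^\infty$-regular group with asymptotic estimate Lie algebra is $C^k$-regular for all $k\geq1$. The case $k=0$ is obtained under completeness assumptions on $G$ and $\mg$. These arguments rest on continuity of the evolution map.
\end{itemize}
The main theorem of \cite{LAX} (Theorem I there) makes no continuity assumption:

\begin{theorem}[Hanusch]\label{main}
A weakly $C^\infty$-regular Lie group with asymptotic estimate and sequentially complete Lie algebra is weakly $C^k$-regular for all $k\in\NN\cup\{\lip,\infty\}$.
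\end{theorem}

\noindent
Our proof runs as follows. Given a continuous curve $\phi$ in $\mg$, we solve
\begin{equation}\label{ZC}
 \partial_1A(s,t)=\phi(s)+t\cdot[\phi(s),A(s,t)],\qquad\quad A(0,t)=0
\end{equation}
by a power series in $t$. Each $A(s,\cdot)$ is smooth, hence the logarithmic derivative of a curve $f(s,\cdot)$ that starts at $e$. The left logarithmic derivative of $f$ in the direction $s$ is the integral over $t$ of $\Ad_{f^{-1}}(\partial_1A)$. Now \eqref{ZC} says precisely that this integrand is a derivative:
\begin{equation}\label{key}
 \Ad_{f(s,t)^{-1}}\big(\partial_1A(s,t)\big)=\frac{\partial}{\partial t}\Big(t\cdot\Ad_{f(s,t)^{-1}}(\phi(s))\Big).
\end{equation}
It follows that $\delta(f(\cdot,t))=t\phi$. Thus $f(\cdot,1)$ integrates $\phi$, and $t\mapsto\evol(t\phi)=f(1,t)$ is smooth.

The only earlier proof of Theorem \ref{main} that we know of is the original one. The argument is related to that proof, and to other work, in the following way:
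\begin{itemize}
\item The candidate $f(\cdot,1)$ is Hanusch's: $A(s,\cdot)$ is his integral transform $\mathfrak{T}(\phi|_{[0,s]})$. He defines it through the propagators of the Lax equation, and derives \eqref{ZC} in Sect.\ 5.2 of \cite{LAX}. He evaluates the above integral only at the initial time, where $A$ vanishes, and reaches the other times through a concatenation law for $\mathfrak{T}$. That law requires the theory in Sect.\ 5.1 of \cite{LAX}: composition and invertibility of the propagators, uniqueness for the Lax equation, compatibility with the bracket, and a group structure on curves in $\mg$. Once \eqref{ZC} is taken as the starting point and \eqref{key} is used, none of this is needed.
\item Equation \eqref{ZC} is the Maurer--Cartan equation for the form $t\phi(s)\,\dd s+A(s,t)\,\dd t$. The computation \eqref{key} is the classical one by which smooth flat forms are integrated in regular Lie groups \cite{MIL,KHN}; compare also Sect.\ 1.13 and 1.14 in \cite{DK}. We use that it involves no derivative of $\phi$.
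\item To differentiate $f$ in $s$, the original proof quotes Theorems 1 and 3 of \cite{MDM}. We need only a special case, Lemma \ref{small}, which we prove in full. The idea of joining a rapidly decaying sequence of curves into one smooth curve is taken from \cite{RGM,MDM}. The estimate for the power series is the usual one for Picard iteration, as in \cite{CIA,LAX}.
\end{itemize}
The proof also shows how much completeness is really required. Recall that $\mg$ is \emph{integral complete} if it contains the Riemann integral of every continuous curve $[a,b]\to\mg$.

\begin{theorem}\label{sharp}
Let $G$ be weakly $C^\infty$-regular, with $\mg$ asymptotic estimate. Then $G$ is weakly $C^k$-regular for all $k\in\NN_{\geq1}\cup\{\lip,\infty\}$. It is weakly $C^0$-regular if and only if $\mg$ is integral complete.
\end{theorem}

Sect.\ \ref{prelim} lists the rules of calculus that we use. In Sect.\ \ref{crit}, we show for an arbitrary $C^\infty$-semiregular group that a solution of \eqref{ZC} integrates $\phi$. In Sect.\ \ref{AEsec}, we solve \eqref{ZC} and deduce Theorem \ref{main}. The last subsection, on which nothing else depends, treats Theorem \ref{sharp}.

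\section{Preliminaries}\label{prelim}
This section contains notation and standard facts only; see \cite{HG,GN} or Sect.\ 3 in \cite{RGM}.

\subsection{Conventions}
We choose a chart $\Xi\colon G\supseteq\mathcal{U}\to\mg$ around $e$ with $\Xi(e)=0$ and $\dd_e\Xi=\mathrm{id}_\mg$. A $C^k$-curve on a compact interval is the restriction of a $C^k$-curve on an open interval. A curve in $G$ is differentiable at a point if it is continuous there and its difference quotients in a chart converge in the modeling space. By the chain rule, neither this property nor the resulting tangent vector depends on the chart. Riemann integrals of continuous curves in $\mg$ are formed in the completion $\widehat\mg$.

A map $F\colon\RR^2\to\mg$ is \emph{of class $C^{0,\infty}$} if the partial derivatives $\partial_2^jF\colon\RR^2\to\mg$ exist and are continuous for all $j\in\NN$. By the chain rule, if $F_1,\dots,F_m$ are of this class and $\Theta\colon\RR\times\mg^m\to\mg$ is smooth, then $(s,t)\mapsto\Theta(t,F_1(s,t),\dots,F_m(s,t))$ is of this class as well.

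\subsection{The Evolution Map}
Let $\mu,\nu$ be $C^1$-curves in $G$ on an interval $D$. We shall use three identities:
\begin{enumerate}[(a)]
\item $\delta(\mu^{-1}\nu)=\Ad_{\mu^{-1}}(\delta(\nu)-\delta(\mu))$. In particular, $\delta(\mu)=\delta(\nu)$ if and only if $\mu^{-1}\nu$ is constant.
\item $\delta(\mu\circ\varrho)=\dot\varrho\cdot(\delta(\mu)\circ\varrho)$ for each $C^1$-function $\varrho$ with values in $D$.
\item $\frac{\dd}{\dd t}\Ad_{\mu(t)^{-1}}(X)=\Ad_{\mu(t)^{-1}}\big([X,\delta(\mu)(t)]\big)$ for each $X\in\mg$.
\end{enumerate}
Since $(g,X)\mapsto\dd_e\RT_g(X)$ is smooth, induction also gives:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If a curve $\mu\colon\RR\to G$ is differentiable at every point, and $\dot\mu=\dd_e\RT_\mu(\phi)$ with $\phi$ of class $C^k$ for some $k\in\NN\cup\{\infty\}$, then $\mu$ is of class $C^{k+1}$.
\end{enumerate}
Suppose that $G$ is $C^\infty$-semiregular. Then each $\xi\in C^\infty(\RR,\mg)$ has a unique evolution
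\[
 \EV(\xi)\in C^\infty(\RR,G)\qquad\text{with}\qquad\delta(\EV(\xi))=\xi,\quad\EV(\xi)(0)=e.
\]
Indeed, (b) with affine $\varrho$ provides a solution on each interval $[-n,n]$. By (a), these solutions can be normalized at $0$ and then fit together. The resulting curve is smooth by (d).

\section{An Integrability Criterion}\label{crit}
In this section, $G$ is $C^\infty$-semiregular and no assumption is made on $\mg$. Our aim is the following statement.

\begin{proposition}\label{flat}
Let $\phi\colon\RR\to\mg$ be continuous, and let $A\colon\RR^2\to\mg$ be a solution of \eqref{ZC} of class $C^{0,\infty}$. Set
\[
 f(s,t):=\EV(A(s,\cdot))(t).
\]
Then, for each $t\in\RR$, the curve $f(\cdot,t)$ is of class $C^1$, with $f(0,t)=e$ and $\delta(f(\cdot,t))=t\phi$.
\end{proposition}

\noindent
The proof requires the first order behaviour of the evolution near the zero curve.

\begin{lemma}\label{small}
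Let $\eta\colon\RR^2\to\mg$ be of class $C^{0,\infty}$, and set $\gamma_h:=\EV(h\cdot\eta(h,\cdot))$ for $h\in\RR$. For each $\tau\in\RR$, we have
\[
 \lim_{h\to0}\gamma_h(\tau)=e\qquad\text{and}\qquad\lim_{h\to0}\frac1h\,\Xi(\gamma_h(\tau))=\int_0^\tau\eta(0,t)\,\dd t\quad\text{in }\widehat\mg.
\]
\end{lemma}
\begin{proof}
Let $J$ be a compact interval that contains $0$ and $\tau$. We first show that $\gamma_h\to e$ uniformly on $J$. Otherwise, there are an identity neighbourhood $W$ and, for $n\geq1$, numbers $|h_n|\leq2^{-n^2}$ and $t_n\in J$ with $\gamma_{h_n}(t_n)\notin W$. Choose a smooth $\varrho\colon\RR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put
\[
 \varrho_n(u):=t_n\cdot\varrho(2^nu),\qquad\quad\chi(u):=\sum_{n\geq1}h_n\cdot\dot\varrho_n(u)\cdot\eta(h_n,\varrho_n(u)).
\]
The $n$-th summand vanishes outside the interior of $I_n:=[2^{-n},2^{1-n}]$. Hence $\chi$ is smooth on $\RR\setminus\{0\}$ and zero on $(-\infty,0]$. Each $\partial_2^j\eta$ is bounded on $[-1,1]\times J$. So, for every continuous seminorm $\vv$ and $j\in\NN$, there is a constant $C$ with
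\[
 \vv\big(\chi^{(j)}(u)\big)\leq C\cdot2^{n(j+1)-n^2}\qquad\quad\forall\: n\geq1,\ u\in I_n.
\]
Therefore $\chi^{(j)}(u)/u\to0$ for $u\to0$, and induction on $j$ shows that $\chi$ is smooth on $\RR$ with $\chi^{(j)}(0)=0$. Let $\nu:=\EV(\chi)$. By (b), the curves $\nu$ and $\gamma_{h_n}\circ\varrho_n$ have the same logarithmic derivative on $I_n$. Now (a) and continuity of $\nu$ give the contradiction
\[
 \gamma_{h_n}(t_n)=\nu(2^{1-n})\cdot\nu(2^{-n})^{-1}\longrightarrow e.
\]

For small $h\neq0$ we thus have $\gamma_h(J)\subseteq\mathcal{U}$. With $\omega(g,X):=\dd_g\Xi(\dd_e\RT_g(X))$, the fundamental theorem of calculus yields
\[
 \frac1h\,\Xi(\gamma_h(\tau))=\int_0^\tau\omega\big(\gamma_h(t),\eta(h,t)\big)\,\dd t.
\]
The maps $\omega$ and $\eta$ are continuous, $J$ is compact, and $\gamma_h\to e$ uniformly on $J$. Hence the integrand converges uniformly on $J$ to $\omega(e,\eta(0,t))=\eta(0,t)$.
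\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
We have $f(0,t)=e$ because $A(0,\cdot)=0$. Fix $s\in\RR$, and write $\mu:=f(s,\cdot)$ and $X:=\phi(s)$. Consider the difference quotient
\[
 Q(h,t):=\frac{A(s+h,t)-A(s,t)}{h}\quad\text{for }h\neq0,\qquad\quad Q(0,t):=\partial_1A(s,t).
\]
By \eqref{ZC}, $\partial_1A$ is of class $C^{0,\infty}$. Differentiating $Q(h,t)=\int_0^1\partial_1A(s+uh,t)\,\dd u$ under the integral, we see that $Q$ is of this class, and hence so is $\eta(h,t):=\Ad_{\mu(t)^{-1}}(Q(h,t))$. By (a),
\begin{equation}\label{factor}
 f(s+h,\cdot)=\mu\cdot\gamma_h\qquad\text{with}\qquad\gamma_h=\EV(h\cdot\eta(h,\cdot)).
\end{equation}
Since $\delta(\mu)=A(s,\cdot)$, equation \eqref{ZC} and rule (c) give the identity \eqref{key}:
\[
 \eta(0,t)=\Ad_{\mu(t)^{-1}}\big(X+t\cdot[X,\delta(\mu)(t)]\big)=\frac{\dd}{\dd t}\Big(t\cdot\Ad_{\mu(t)^{-1}}(X)\Big).
\]
By Lemma \ref{small}, $h\mapsto\gamma_h(t)$ is therefore differentiable at $0$, with derivative $t\cdot\Ad_{\mu(t)^{-1}}(X)\in\mg$. By \eqref{factor}, $f(\cdot,t)$ is differentiable at $s$, with
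\[
 \partial_1f(s,t)=\dd_e\LT_{\mu(t)}\big(t\cdot\Ad_{\mu(t)^{-1}}(X)\big)=\dd_e\RT_{f(s,t)}(t\phi(s)).
\]
As $s$ was arbitrary, (d) completes the proof.
\end{proof}

\section{Asymptotic Estimate Lie Algebras}\label{AEsec}
From now on, $\mg$ is asymptotic estimate. We construct the map $A$ required in Proposition \ref{flat}, and then prove the two theorems.

\subsection{A Power Series Solution}
\begin{lemma}\label{series}
If $\mg$ is sequentially complete, then \eqref{ZC} has a solution $A$ of class $C^{0,\infty}$ for every continuous $\phi\colon\RR\to\mg$.
\end{lemma}
\begin{proof}
Define curves $a_n\in C^1(\RR,\mg)$ recursively by
\begin{equation}\label{rec}
 a_0(s):=\int_0^s\phi(r)\,\dd r,\qquad\quad a_{n+1}(s):=\int_0^s[\phi(r),a_n(r)]\,\dd r.
\end{equation}
Then $a_n(s)$ is the iterated integral of $\ad_{\phi(r_0)}\cdots\ad_{\phi(r_{n-1})}(\phi(r_n))$ over a simplex of volume $|s|^{n+1}/(n+1)!$. For $\vv\leq\ww$ as in \eqref{AE}, $R>0$, and $M:=\max_{|r|\leq R}\ww(\phi(r))$, we obtain
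\begin{equation}\label{est}
 \vv(a_n(s))\leq\frac{(RM)^{n+1}}{(n+1)!}\qquad\quad\forall\: n\in\NN,\ |s|\leq R.
\end{equation}
Consequently, the series
\[
 A(s,t):=\sum_{n=0}^\infty t^n\cdot a_n(s)
\]
and all its termwise $t$-derivatives converge in $\mg$, uniformly on compact subsets of $\RR^2$. Thus $A$ is of class $C^{0,\infty}$. Summation of \eqref{rec} gives $A(s,t)=\int_0^s\big(\phi(r)+t\cdot[\phi(r),A(r,t)]\big)\,\dd r$, which is \eqref{ZC}.
\end{proof}

\subsection{Weak Regularity}
\begin{proof}[Proof of Theorem \ref{main}]
Each $\evol_k$ is a restriction of $\evol_0$, so it suffices to treat $k=0$. Let $\phi\in C^0([0,1],\mg)$, and extend it continuously to $\RR$ by constants. Take $A$ from Lemma \ref{series} and $f$ from Proposition \ref{flat}. Then $\delta(f(\cdot,1))=\phi$, so $G$ is $C^0$-semiregular. Moreover,
\begin{equation}\label{ray}
 \evol(t\phi)=f(1,t)=\EV(A(1,\cdot))(t)
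\end{equation}
is smooth in $t\in\RR$. Let also $\psi\in C^0([0,1],\mg)$ be given, and write $\psi=\delta(\mu)$ with $\mu(0)=e$. By (a),
\begin{equation}\label{line}
 \evol(\psi+t\phi)=\mu(1)\cdot\evol\big(t\cdot\Ad_{\mu^{-1}}(\phi)\big).
\end{equation}
This is smooth in $t$, by \eqref{ray} for the continuous curve $\Ad_{\mu^{-1}}(\phi)$. Hence $\evol_0$ is differentiable.
\end{proof}

\subsection{The Completeness Assumption}
For Theorem \ref{sharp}, we quote two results on completeness:
\begin{itemize}
\item The space $\mg$ is \emph{Mackey complete} if it contains the Riemann integral of every Lipschitz curve $[a,b]\to\mg$. In this case, each closed, bounded, absolutely convex set $B\subseteq\mg$ is the unit ball of a Banach space $\mg_B\subseteq\mg$ (Theorem 2.14 in \cite{KM}).
\item If $G$ is weakly $C^\infty$-regular, then $\mg$ is Mackey complete. If $G$ is weakly $C^0$-regular, then $\mg$ is integral complete (Theorem A in \cite{MDM}).
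\end{itemize}

\begin{proof}[Proof of Theorem \ref{sharp}]
By the second point, $\mg$ is Mackey complete, and integral completeness is necessary for $k=0$. In the proof of Theorem \ref{main}, sequential completeness entered only through Lemma \ref{series}, where it ensured that certain integrals and sums lie in $\mg$. We check that they still do if $\mg$ is integral complete, or if $\phi$ is Lipschitz.
\begin{itemize}
\item \emph{The integrals \eqref{rec}.} In the first case there is nothing to show. In the second case, $a_0\in C^1(\RR,\mg)$ by Mackey completeness. If $a_n\in C^1(\RR,\mg)$, then $[\phi,a_n]$ is Lipschitz on compact intervals, so that $a_{n+1}\in C^1(\RR,\mg)$.
\item \emph{The sums.} Fix $s,t,j$, and let $x_n:=\partial_t^j(t^n)\cdot a_n(s)$. By \eqref{est}, the set $\{2^nx_n\mid n\in\NN\}$ is bounded. Let $B$ be its closed absolutely convex hull. Then $\sum_nx_n$ converges absolutely in $\mg_B$, hence converges in $\mg$. (A similar argument appears in Appendix A of \cite{CIA}.)
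\end{itemize}
If $\mg$ is integral complete, the proof of Theorem \ref{main} now applies without change.

Without this assumption, that proof applies to Lipschitz curves $\phi,\psi$, provided that the curve $\Ad_{\mu^{-1}}(\phi)$ in \eqref{line} is Lipschitz. To verify this, set $T_t:=\Ad_{\mu(t)^{-1}}$. By (c), we have for $r,t\in[0,1]$
\[
 T_t(\phi(t))-T_r(\phi(r))=T_t\big(\phi(t)-\phi(r)\big)+\int_r^tT_u\big([\phi(r),\psi(u)]\big)\,\dd u.
\]
Since $[0,1]$ is compact, the linear maps $T_t$ are equicontinuous and the integrand is bounded on $[0,1]^2$. This gives the Lipschitz estimate. Thus $G$ is weakly $C^\lip$-regular, and the cases $k\in\NN_{\geq1}\cup\{\infty\}$ follow by restriction.
\end{proof}

\end{document}
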